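\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\titem}[1]{\par\smallskip\noindent{\rm(#1)}}

\begin{document}

\title{Topological classification of Grassmannian Richardson varieties}
\author{Claude}
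\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two Richardson varieties in complex Grassmannians are homeomorphic only if they are isomorphic, and that this happens exactly when their skew shapes have the same connected components up to transposition and rotation. This is a topological strengthening of a conjecture of \c{T}arigradschi and Xu, which is the type A case of Buch's classification conjecture. We also prove that the analytic type of a singularity of such a variety is determined by its topological type, and we give a complete combinatorial invariant of these singularities. The skew shape is recovered from local homology groups and from the cohomology of iterated singular loci, whose Euler characteristics count lattice paths.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X=\Gr(k,k+c)$ be the Grassmannian of $k$-dimensional subspaces of $\C^{k+c}$. Two partitions $\mu\subset\la$ contained in a $k\times c$ rectangle define a \emph{Richardson variety} $X_\la^\mu=X_\la\cap X^\mu$, the intersection of two opposite Schubert varieties. Its isomorphism class is determined by the skew shape $\theta=\la/\mu$ and is denoted $X_\theta$. In this paper we regard $X_\theta$ as a topological space, with its classical topology. We will show that this space remembers the skew shape up to its evident symmetries, and therefore remembers the algebraic variety.

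The symmetries in question are the \emph{transposition} $\theta\mapsto\theta^T$, which interchanges rows and columns, and the \emph{rotation} by 180 degrees. Skew shapes that differ by a translation will be identified. Our main results are the following two theorems.

\begin{thm}\label{thm:global}
The following are equivalent for skew shapes $\theta$ and $\theta'$.
\titem{a} $X_\theta$ and $X_{\theta'}$ are homeomorphic.
\titem{b} $X_\theta$ and $X_{\theta'}$ are isomorphic as varieties.
\titem{c} The connected components of $\theta$ and $\theta'$ can be matched so that corresponding components agree up to transposition and rotation.
\titem{d} The connected components of $\theta$ and $\theta'$ can be matched so that corresponding components are isomorphic or anti-isomorphic as posets.
\end{thm}

The second theorem is a local counterpart. In Definition~\ref{defn:local} we attach a skew shape $\eta(x)$, called the \emph{local shape}, to each point $x\in X_\theta$. It records by how much $x$ exceeds each of the incidence conditions that define $X_\theta$.

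\begin{thm}\label{thm:local}
Let $X_\theta$ and $X_{\theta'}$ have the same dimension, and let $x\in X_\theta$ and $x'\in X_{\theta'}$. The following are equivalent.
\titem{a} The germs $(X_\theta,x)$ and $(X_{\theta'},x')$ are homeomorphic.
\titem{b} The germs $(X_\theta,x)$ and $(X_{\theta'},x')$ are analytically isomorphic.
\titem{c} The connected components of $\eta(x)$ and $\eta(x')$ can be matched so that corresponding components agree up to transposition.
\end{thm}

The homeomorphisms in these theorems are not assumed to respect orientations, torus actions, or embeddings. It follows that every algebraic invariant of a Grassmannian Richardson variety is a topological invariant within this family. This applies in particular to the Hilbert polynomial studied in \cite{Bu}. In the same way, the multiplicity of a point and the Gorenstein property are determined by the local topology. Theorem~\ref{thm:local} covers all singularities of Schubert varieties in Grassmannians, and thereby, up to smooth factors, those of one-sided mixed ladder determinantal varieties; see \cite[\S7]{RRW}.

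The corresponding statement fails for general flag varieties. For example, $\bP^1\times\bP^1$ and the second Hirzebruch surface are homeomorphic but not isomorphic, and they occur as Schubert varieties of types $A_3$ and $B_2$.

Our starting point is the problem of classifying Schubert and Richardson varieties up to isomorphism. Develin, Martin, and Reiner classified a family of smooth Schubert varieties by their cohomology rings \cite{DMR}, and Richmond and Slofstra treated the Schubert varieties in complete flag varieties \cite{RS}. \c{T}arigradschi and Xu classified the Schubert varieties in Grassmannians \cite{TX}, and their result was extended to all cominuscule types in \cite{RTX}. The implication (d)$\Rightarrow$(b) of Theorem~\ref{thm:global} is proved in \cite{TX}, where its converse is posed as a conjecture. Buch recently proved that $X_\theta$ factors uniquely into indecomposable Richardson varieties, determined its Picard group, and extended the conjecture to all cominuscule flag varieties. He verified it for shapes with at most 15 boxes \cite{Bu}. Theorem~\ref{thm:global} contains the type A case of this conjecture over $\C$, under the much weaker hypothesis of a homeomorphism. We do not treat the other cominuscule types, and we do not know whether a homotopy equivalence would suffice.

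The classification in \cite{RTX} identifies the Schubert classes as the generators of the cone of effective cycles. This method is not available to us, since a homeomorphism need not preserve effective cycles. Moreover, the cohomology ring of $X_\theta$ is known only in special cases, such as Schubert varieties and toric Richardson varieties \cite{GLL}. We work instead with the singular locus. Its components $Z_p$ are indexed by the concave corners $p$ of $\theta$, and by taking singular loci repeatedly we obtain chains $Z_p\supset Z_p^2\supset\cdots$ that every homeomorphism must respect. The components of the singular locus, and the pairs of components that intersect improperly, were already used for Schubert varieties in \cite{TX}. We combine this idea with local homology to recover the northwest boundary and the southeast boundary of a connected shape, except for their outermost edges. This is enough for Theorem~\ref{thm:local}.

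The local shape at a point is a disjoint union of contributions from the two boundaries, so a global argument is needed to place one boundary relative to the other. The Euler characteristics of the intersections of the varieties $Z_p^r$ determine the joint distribution of the distances from a random lattice path in $\theta$ to the corners. We show that these random variables satisfy the conditional independence relations given by the Markov property of the path, and no other relations among three corners. This determines how the corners of the two boundaries are interlaced. The reconstruction is then completed by examining which of the varieties $Z_p^r$ meet, and how they factor.

This paper is organized as follows. Section~\ref{sec:rich} sets up the notation and describes the local structure of a Richardson variety. In Section~\ref{sec:corners} we show that homeomorphisms preserve corners, and we prove Theorem~\ref{thm:local}. Section~\ref{sec:global} extracts the global invariants and reduces the classification to connected shapes. These shapes are reconstructed in Section~\ref{sec:recon}, which completes the proof of Theorem~\ref{thm:global}.

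\section{Richardson varieties in Grassmannians}\label{sec:rich}

In this section we introduce the corners of a skew shape and relate them to the singularities of its Richardson variety. All varieties are defined over $\C$. Homology and cohomology have rational coefficients unless stated otherwise.

\subsection{General notation}

We write $(i,j)$ for the box in row $i$ and column $j$, with rows numbered from north to south and columns from west to east. Partitions are identified with their Young diagrams, and $R(i,j)$ denotes the partition with $i$ rows of length $j$.

Let $X=\Gr(k,k+c)$. Let $B^+$ and $B^-$ be the groups of upper and lower triangular matrices in $\GL(k+c)$, set $T=B^+\cap B^-$, and let $F_\bullet$ be the $B^-$-stable flag. The $T$-fixed points $x_\ka\in X$ are indexed by the partitions $\ka\subset R(k,c)$, in such a way that $X_\ka=\overline{B^+x_\ka}$ has dimension $|\ka|$ and $X^\ka=\overline{B^-x_\ka}$ has codimension $|\ka|$. For $V\in B^-x_\ka$ and $(i,j)\in\ka$ we have
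\begin{equation}\label{eqn:rank}
\dim(V\cap F_{c+i-j})=i+\max\{r\mid (i+r,j+r)\in\ka\}\,.
\end{equation}
The Schubert variety $X^\mu$ is defined by the conditions $\dim(V\cap F_{c+i-j})\geq i$ for the maximal boxes $(i,j)$ of $\mu$.

For $\mu\subset\la$, the Richardson variety $X_\la^\mu$ is irreducible and normal of dimension $|\la/\mu|$, and it contains $B^+x_\la\cap B^-x_\mu$ as a dense open subset. Its $T$-fixed points are the points $x_\ka$ with $\mu\subset\ka\subset\la$. We have $X_{\la_1}^{\mu_1}\cap X_{\la_2}^{\mu_2}=X_{\la_1\cap\la_2}^{\mu_1\cup\mu_2}$, where $X_\la^\mu=\emptyset$ if $\mu\not\subset\la$. References for these facts can be found in \cite{Bu}.

If $\theta=\la/\mu$ has connected components $\theta_1,\dots,\theta_m$, then direct sum of subspaces gives an isomorphism \cite[Lemma~3.2]{BR}
\begin{equation}\label{eqn:product}
X_\theta\cong X_{\theta_1}\times\dots\times X_{\theta_m}\,,
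\end{equation}
which is compatible with Richardson subvarieties. Duality of Grassmannians transposes all partitions and gives $X_\theta\cong X_{\theta^T}$. Throughout the paper we let
\[
\nu=\{(e,f)\in R(k,c)\mid (k+1-e,\,c+1-f)\notin\la\}
\]
denote the rotated complement of $\la$. Thus $\theta$ is obtained from $R(k,c)$ by removing $\mu$ from the northwest and a rotated copy of $\nu$ from the southeast. Reversing the basis of $\C^{k+c}$ interchanges the roles of $\mu$ and $\nu$. It identifies $X_\theta$ with the Richardson variety of the rotated shape.

\subsection{Corners and hooks}

An \emph{upper corner} of $\theta=\la/\mu$ is a maximal box $p=(i,j)$ of $\mu$ such that $(i+1,j+1)\in\theta$. Let $d_p\geq1$ be the largest integer with $(i+d_p,j+d_p)\in\theta$. We define
\[
Z_p^r=X_\la^{\mu\cup R(i+r,\,j+r)}\quad\text{for } 0\leq r\leq d_p\,,\qquad
Z_p=Z_p^1\,,\qquad Y_p=Z_p^{d_p}\,,
\]
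and $Z_p^r=\emptyset$ for $r>d_p$. The \emph{hook} of $p$ is the subset $H_p=R(i+1,j+1)\ssm\mu$ of $\theta$. It consists of the box $(i+1,j+1)$, together with $a_p\geq1$ boxes north of it and $b_p\geq1$ boxes west of it. The numbers $a_p$ and $b_p$ are the \emph{arms} of $p$. The codimension of $Z_p$ in $X_\theta$ is $a_p+b_p+1$.

Let $(i_1,j_1),\dots,(i_n,j_n)$ be all maximal boxes of $\mu$, ordered so that $i_1<\dots<i_n$, and set $i_0=j_{n+1}=0$. The arms of a corner $p=(i_s,j_s)$ are given by
\begin{equation}\label{eqn:arms}
a_p=i_s-i_{s-1}\qquad\text{and}\qquad b_p=j_s-j_{s+1}\,.
\end{equation}

A \emph{lower corner} of $\theta$ is an upper corner of the rotated shape, so it is a maximal box $q=(e,f)$ of $\nu$. The numbers $d_q$, $a_q$, $b_q$, the hook $H_q\subset\theta$, and the subvarieties $Z_q^r$, $Z_q$, $Y_q$ of $X_\theta$ are defined by rotation. Each hook lies in a single component of $\theta$, and we identify the corners of $\theta$ with the corners of its components.

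Two distinct corners $p$ and $q$ are called \emph{adjacent} if both are upper corners or both are lower corners, and they are consecutive maximal boxes of $\mu$ or of $\nu$. In this case their hooks share one box. The hooks of non-adjacent corners on the same side of $\theta$ are disjoint. If $p$ is an upper corner and $q$ a lower corner, then $Z_p\cap Z_q\neq\emptyset$ if and only if $H_p\cap H_q=\emptyset$. We obtain the following characterization.

\begin{lemma}\label{lemma:adjacent}
Distinct corners $p$ and $q$ are adjacent if and only if $Z_p\cap Z_q$ is non-empty and its codimension in $X_\theta$ is smaller than the sum of the codimensions of $Z_p$ and $Z_q$.
\end{lemma}

\subsection{Local structure}

The \emph{depth} of a point $x\in X_\theta$ at the corner $p$ is $r_p(x)=\max\{r\mid x\in Z_p^r\}$.

\begin{defn}\label{defn:local}
Given $x\in X_\theta$, define the skew shapes
\[
\eta^+(x)=\bigcup_{p=(i,j)}R\bigl(i+r_p(x),\,j+r_p(x)\bigr)\ssm\mu\,,\qquad
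\eta^-(x)=\bigcup_{q=(e,f)}R\bigl(e+r_q(x),\,f+r_q(x)\bigr)\ssm\nu\,,
\]
where $p$ runs over the upper corners and $q$ over the lower corners. The \emph{local shape} $\eta(x)$ is the disjoint union of $\eta^+(x)$ and $\eta^-(x)$.
\end{defn}

For a skew shape $\eta=\sigma/\tau$, let $N_\eta$ be the germ of $X_\sigma^\tau$ at $x_\sigma$. By \eqref{eqn:product}, $N_\eta$ is the product of the germs defined by the components of $\eta$, and duality gives $N_\eta\cong N_{\eta^T}$. The next lemma is a form of the local product structure of Richardson varieties; compare \cite{KWY}.

\begin{lemma}\label{lemma:slice}
The germ $(X_\theta,x)$ is analytically isomorphic to the product of $N_{\eta^+(x)}\times N_{\eta^-(x)}$ with a smooth germ.
\end{lemma}

\begin{proof}
Set $\sigma=\mu\cup\eta^+(x)$. Let $P\supset B^-$ be the stabilizer of the subspaces $F_{c+i-j}$ given by the maximal boxes $(i,j)$ of $\mu$. This group preserves $X^\mu$, and its orbits in $X$ are classified by the numbers $\dim(V\cap F_{c+i-j})$. By \eqref{eqn:rank}, the points $x$ and $x_\sigma$ lie in the same orbit $O$, and $B^-x_\sigma\subset O\subset X^\sigma$. The cell $B^+x_\sigma$ is therefore a transversal slice to $O$ at $x_\sigma$. Its intersection with $X^\mu$ is a neighborhood of $x_\sigma$ in $X_\sigma^\mu$.

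Using the action of $P$, we obtain a submersion $\pi^+$ from the germ $(X,x)$ to the germ of this slice, such that the fiber through $x$ is the germ of $O$ and the inverse image of $N_{\eta^+(x)}$ is the germ of $X^\mu$. By rotation there is a similar submersion $\pi^-$ for $X_\la$ and $N_{\eta^-(x)}$. The fibers of $\pi^+$ and $\pi^-$ through $x$ contain the germs of $B^-x$ and $B^+x$. They are transversal because the Lie algebras of $B^-$ and $B^+$ span that of $\GL(k+c)$. Hence $(\pi^+,\pi^-)$ is a submersion, and $(X_\theta,x)$ is the inverse image of $N_{\eta^+(x)}\times N_{\eta^-(x)}$.
\end{proof}

For a point $x$ of a variety $Z$, let $\ell(Z,x)=\dim H_*(Z,Z\ssm\{x\})$ be the total dimension of the local homology. This number equals $1$ at smooth points and is unchanged when the germ is multiplied by a smooth germ. The description of the singular locus and its generic singularities in the following corollary is well known \cite{LW,BP,BC}.

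\begin{cor}\label{cor:sing}
The irreducible components of $\Sing(X_\theta)$ are the varieties $Z_p$, where $p$ runs over the corners of $\theta$. For $x$ in a dense open subset of $Z_p$ we have
\[
\ell(X_\theta,x)=2\min(a_p,b_p)+1\,.
\]
In particular, $\Sing(X_\theta)$ is the closure of $\{x\mid\ell(X_\theta,x)\neq1\}$.
\end{cor}

\begin{proof}
By rotation we may assume that $p$ is an upper corner. Set $a=a_p$ and $b=b_p$. A point $x$ of the dense open subset $B^+x_\la\cap B^-x_{\mu\cup H_p}$ of $Z_p$ has depth $1$ at $p$ and depth $0$ at all other corners. So there are no inclusions among the varieties $Z_p$, and $\eta(x)=H_p=R(a+1,b+1)/R(a,b)$.

The Richardson variety of this shape is $\{V\in\Gr(a+1,a+b+2)\mid\dim(V\cap F_{a+1})\geq a\}$. Its germ $N_{H_p}$ at $V=F_{a+1}$ is the cone of $(a+1)\times(b+1)$ matrices of rank at most $1$. The link of the vertex is a circle bundle over $\bP^a\times\bP^b$ whose Euler class is, up to sign, the sum of the two hyperplane classes. Multiplication by this class has a cokernel of dimension $\min(a,b)+1$, and hence a kernel of the same dimension. The formula for $\ell(X_\theta,x)$ now follows from the Gysin sequence and Lemma~\ref{lemma:slice}.

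Finally, a point outside all the varieties $Z_p$ has empty local shape, so it is a smooth point by Lemma~\ref{lemma:slice}.
\end{proof}

\section{Topological invariance of corners}\label{sec:corners}

In this section we let $\phi$ be either a homeomorphism $X_\theta\to X_{\theta'}$ or a homeomorphism of germs $(X_\theta,x)\to(X_{\theta'},x')$. In the second case we consider only the corners at which $x$ or $x'$ has positive depth, and all subvarieties are replaced by their germs. Non-empty germs of Richardson varieties are irreducible by normality. Lemma~\ref{lemma:adjacent} and Corollary~\ref{cor:sing} therefore apply in both cases.

\subsection{Iterated singular loci}

We need the following standard fact.

\begin{lemma}\label{lemma:components}
A homeomorphism of reduced complex analytic spaces maps irreducible components onto irreducible components.
\end{lemma}

\begin{proof}
Let $Z^\circ$ be the set of points at which the analytic space $Z$ is a topological manifold. We claim that the irreducible components of $Z$ are the closures of the connected components of $Z^\circ$. Since $Z^\circ$ contains all smooth points of $Z$, it meets each irreducible component in a dense connected subset. It remains to show that a point of $Z^\circ$ lies on only one component.

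Let $M$ be a neighborhood of this point that is a connected manifold of real dimension $n$. Every component that meets $M$ has real dimension $n$, so the singular points in $M$ form a closed subset of dimension at most $n-2$. Such a subset does not disconnect $M$. The smooth points of $M$ therefore belong to a single component.
\end{proof}

\begin{prop}\label{prop:corners}
There is a bijection $p\mapsto p'$ from the corners of $\theta$ to the corners of $\theta'$ such that $\phi(Z_p^r)=Z_{p'}^r$ for all $r\geq0$. This bijection preserves adjacency, and $\{a_p,b_p\}=\{a_{p'},b_{p'}\}$.
\end{prop}

\begin{proof}
Corollary~\ref{cor:sing} and Lemma~\ref{lemma:components} give a bijection with $\phi(Z_p)=Z_{p'}$. It preserves adjacency by Lemma~\ref{lemma:adjacent}. The codimension of $Z_p$ determines $a_p+b_p$, and the general value of $\ell(X_\theta,\cdot)$ on $Z_p$ determines $\min(a_p,b_p)$.

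We prove $\phi(Z_p^r)=Z_{p'}^r$ by induction on $r$. Suppose that $p=(i,j)$ is an upper corner; lower corners are handled by rotation. Each corner of the shape of $Z_p^r$ is either the box $(i+r,j+r)$ or a corner $q\neq p$ of $\theta$. By Corollary~\ref{cor:sing}, the components of $\Sing(Z_p^r)$ are $Z_p^{r+1}$, if this is non-empty, together with some of the intersections $Z_p^r\cap Z_q$ with $q\neq p$. A general point of a non-empty intersection $Z_p^r\cap Z_q$ has depth exactly $r$ at $p$, because the hook of an upper corner $q\neq p$ contains no box $(i+s,j+s)$ with $s\geq1$. Thus $Z_p^{r+1}$ is the union of those components of $\Sing(Z_p^r)$ that are not of the form $Z_p^r\cap Z_q$ with $q\neq p$. This description is preserved by the homeomorphism $Z_p^r\to Z_{p'}^r$.
\end{proof}

\subsection{Runs of corners}

A \emph{run} is a connected component of the adjacency graph on the corners. It consists of consecutive maximal boxes $p_1,\dots,p_m$ of $\mu$ or of $\nu$, which we list in order of increasing row number. The \emph{word} of the run is the sequence $(a_{p_1},b_{p_1},\dots,a_{p_m},b_{p_m})$. Transposing the shape reverses the word.

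\begin{prop}\label{prop:words}
The bijection of Proposition~\ref{prop:corners} maps each run to a run whose word is equal or reversed. For a run with at least two corners, the words are equal if the bijection preserves the order of the run, and reversed if it reverses the order.
\end{prop}

\begin{proof}
Runs are paths in the adjacency graph, so the bijection maps each run to a run and either preserves or reverses its order. For runs with one corner there is nothing more to prove.

Let $p$ and $q$ be adjacent corners. Let $u$ be the arm of $p$ that ends in the common box of $H_p$ and $H_q$, and let $v$ be the other arm of $p$. So $u=b_p$ if $q$ follows $p$, and $u=a_p$ if $q$ precedes $p$. It suffices to show that the ordered pair $(u,v)$ is preserved by $\phi$. We claim that a general point $z\in Z_p\cap Z_q$ satisfies
\begin{equation}\label{eqn:facing}
\ell(Z_q,z)=2\min(u-1,v)+1\,.
\end{equation}
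If $u\geq2$, then $p$ is a corner of the shape of $Z_q$, with arms $u-1$ and $v$, so \eqref{eqn:facing} follows from Corollary~\ref{cor:sing}. If $u=1$, then the local shape of $z$ in $Z_q$ is contained in a copy of $H_p\ssm H_q$, which is a single row or column. Since a non-empty local shape contains a hook, $z$ is a smooth point of $Z_q$, and \eqref{eqn:facing} holds again.

The number \eqref{eqn:facing} is smaller than $2\min(u,v)+1$ if and only if $u\leq v$. Together with the unordered pair $\{u,v\}$, it therefore determines $(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Lemma~\ref{lemma:slice} shows that (c) implies (b), and (b) implies (a). Assume that (a) holds.

Consider a run $(i_s,j_s),\dots,(i_t,j_t)$ of upper corners at which $x$ has positive depth, with notation as in \eqref{eqn:arms}. Let $\xi\subset\eta^+(x)$ be the union of the terms in Definition~\ref{defn:local} given by this run. If $s>1$, then the rectangles defining $\xi$ do not contain $(i_{s-1}+1,j_{s-1}+1)$, since the run is maximal. They therefore have at most $j_{s-1}$ columns, and their first $i_{s-1}$ rows lie in $\mu$. Similarly, if $t<n$, they have at most $i_{t+1}$ rows, and their first $j_{t+1}$ columns lie in $\mu$.

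It follows that the shapes given by different runs of upper corners share no row or column, so $\xi$ is a union of components of $\eta(x)$. It also follows that $\xi$ is only translated when the first $i_{s-1}$ rows and $j_{t+1}$ columns are deleted from $\mu$ and from the rectangles. By \eqref{eqn:arms}, the shape $\xi$ is thus determined by the word of the run and the depths of $x$ at its corners. Reversing these data transposes $\xi$.

The same statements hold for runs of lower corners. The depths are preserved by Proposition~\ref{prop:corners}, so (c) follows from Proposition~\ref{prop:words}.
\end{proof}

\section{Factors and lattice paths}\label{sec:global}

In this section we collect the global information carried by a homeomorphism, and we show that it determines the order of the corners along a connected shape.

\subsection{Product decompositions}

Let $\theta_1,\dots,\theta_m$ be the connected components of $\theta$, and let $h_i\in H^2(X_\theta)$ be the pullback of the hyperplane class of the factor $X_{\theta_i}$. Buch proved that the corresponding line bundles form a basis of $\Pic(X_\theta)$ \cite{Bu}, and the first Chern class $\Pic(X_\theta)\to H^2(X_\theta;\Z)$ is an isomorphism \cite[\S4]{AP}. Hence $h_1,\dots,h_m$ is a basis of $H^2(X_\theta)$. We use this to prove a cohomological analogue of the unique factorization theorem of \cite{Bu}.

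\begin{lemma}\label{lemma:factors}
Let $\phi:X_\theta\to X_{\theta'}$ be a homeomorphism. The components of $\theta'$ can be numbered $\theta'_1,\dots,\theta'_m$ so that $\phi^*h'_i$ is a nonzero multiple of $h_i$ for each $i$. With this numbering the following hold.
\titem{a} The graded rings $H^*(X_{\theta_i})$ and $H^*(X_{\theta'_i})$ are isomorphic.
\titem{b} If $p$ is a corner of $\theta_i$, then $p'$ is a corner of $\theta'_i$.
\end{lemma}

\begin{proof}
The power $(\sum_i y_ih_i)^{|\theta|}$ is $\prod_i y_i^{|\theta_i|}$ times a fixed nonzero class of top degree. By unique factorization of polynomials, $\phi^*$ matches the coordinate hyperplanes of $H^2(X_{\theta'})$ with those of $H^2(X_\theta)$. It therefore matches the coordinate axes, which gives the numbering.

The class $\prod_{j\neq i}h_j^{|\theta_j|}$ spans the top cohomology of the product of the factors other than $X_{\theta_i}$. By the K\"unneth formula, the quotient of $H^*(X_\theta)$ by the annihilator of this class is $H^*(X_{\theta_i})$. This proves (a).

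If $p$ is a corner of $\theta_i$, then $Z_p$ is the product of a proper subvariety of $X_{\theta_i}$ with the remaining factors. Hence $h_j^{|\theta_j|}$ restricts to zero on $Z_p$ if and only if $j=i$. This proves (b).
\end{proof}

\subsection{Correspondences}

From now on, a connected shape $\theta=\la/\mu$ will always be placed in its smallest rectangle $R(k,c)$, so that it contains the boxes $(k,1)$ and $(1,c)$. Every diagonal of the rectangle then meets $\theta$, so all maximal boxes of $\mu$ and $\nu$ are corners. There are at most two runs, one for each of $\mu$ and $\nu$ that is non-empty. Their words determine $\mu$ and $\nu$ by \eqref{eqn:arms}.

Given a tuple $r=(r_p)$ of non-negative integers indexed by the corners, define the \emph{weight}
\[
w_\theta(r)=\#\{\ka\mid \mu\subset\ka\subset\la\text{ and } r_p(x_\ka)=r_p\text{ for all corners }p\}\,.
\]

\begin{defn}\label{defn:corr}
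A \emph{correspondence} between connected shapes $\theta$ and $\theta'$ is a bijection $p\mapsto p'$ between their corners with the following properties.
\titem{C1} $X_\theta$ and $X_{\theta'}$ have the same Betti numbers.
\titem{C2} The bijection preserves adjacency and satisfies the conclusion of Proposition~\ref{prop:words}.
\titem{C3} The bijection identifies $w_\theta$ with $w_{\theta'}$.
\titem{C4} For each corner $p$, the components of the shapes of $Y_p$ and $Y_{p'}$ can be matched so that matched components define varieties with the same Betti numbers. Moreover, if $q$ is a corner outside the run of $p$ and $Y_p\cap Z_q\neq\emptyset$, then the component containing $H_q$ is matched with the component containing $H_{q'}$.
\end{defn}

This notion is unaffected by transposing or rotating either shape. Since every non-empty Richardson variety contains a $T$-fixed point, (C3) implies that $d_p=d_{p'}$, and that $Z_p^r\cap Z_q^s$ is empty if and only if $Z_{p'}^r\cap Z_{q'}^s$ is empty.

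\begin{prop}\label{prop:corr}
A homeomorphism $X_\theta\to X_{\theta'}$ induces a correspondence between $\theta_i$ and $\theta'_i$ for each $i$, where the components are numbered as in Lemma~\ref{lemma:factors}.
\end{prop}

\begin{proof}
We restrict the bijection of Proposition~\ref{prop:corners} to the corners of $\theta_i$, using Lemma~\ref{lemma:factors}(b). Properties (C1) and (C2) follow from Lemma~\ref{lemma:factors}(a) and Proposition~\ref{prop:words}.

The Euler characteristic of a Richardson variety is its number of $T$-fixed points. If $r$ is a tuple indexed by the corners of $\theta_i$, then the subvariety $\bigcap_pZ_p^{r_p}$ of $X_\theta$ therefore has Euler characteristic
\[
\sum_{s\geq r}w_{\theta_i}(s)\ \prod_{j\neq i}\chi(X_{\theta_j})\,.
\]
The product is positive and agrees with the same product for $\theta'$. Property (C3) follows by inclusion and exclusion.

For (C4), apply Lemma~\ref{lemma:factors} to the restricted homeomorphism $Y_p\to Y_{p'}$. The shapes $\theta_j$ with $j\neq i$ are components of the shape of $Y_p\subset X_\theta$. They are again matched with the shapes $\theta'_j$, since their hyperplane classes are the restrictions of the classes $h_j$. The remaining components are therefore matched among themselves. If $q$ is as in (C4), then $q$ is a corner of the shape of $Y_p$, with associated subvariety $Y_p\cap Z_q$. The last assertion of (C4) thus follows from Lemma~\ref{lemma:factors}(b).
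\end{proof}

\subsection{The order of the corners}

Let $\theta=\la/\mu$ be connected. We also use the notation $(i,j)$ for the lattice point at the southeast vertex of the box $(i,j)$. The partitions $\ka$ with $\mu\subset\ka\subset\la$ are identified with their boundaries. These are the lattice paths in $\theta$ that go from $(k,0)$ to $(0,c)$ by steps to the north and east.

Such a path meets each diagonal $\{(i,j)\mid j-i=t\}$, $-k\leq t\leq c$, in exactly one point. For an upper corner $p=(i,j)$ and a lower corner $q=(e,f)$, the path of $\ka$ passes through the points
\begin{equation}\label{eqn:points}
(i+r,\,j+r)\qquad\text{and}\qquad(k-e-s,\,c-f-s)\,,
\end{equation}
where $r=r_p(x_\ka)$ and $s=r_q(x_\ka)$. We define the \emph{diagonals} of these corners by $\de(p)=j-i$ and $\de(q)=c-k+e-f$. By choosing $\ka$ uniformly at random, we regard the depths $r_p=r_p(x_\ka)$ as random variables. Their joint distribution is given by $w_\theta$.

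\begin{lemma}\label{lemma:markov}
Let $p_0,p_1,p_2$ be corners of a connected shape, not necessarily distinct. Then $r_{p_1}$ and $r_{p_2}$ are conditionally independent given $r_{p_0}$ if and only if $\de(p_0)$ lies weakly between $\de(p_1)$ and $\de(p_2)$.
\end{lemma}

\begin{proof}
Fixing $r_{p_0}$ amounts to fixing the point of the path on the diagonal $\de(p_0)$. The parts of the path before and after this point are then independent. This proves the ``if'' direction.

For the converse we may assume, after transposing and renumbering, that $\de(p_0)<\de(p_1)\leq\de(p_2)$. Choose a box $\beta\in\theta$ on the diagonal $\de(p_0)+1$, and condition on the event that the path passes through the southwest vertex of $\beta$. Let $\xi$ be the set of boxes of $\theta$ that are weakly northeast of $\beta$. This is a connected skew shape, since every box of $\theta$ other than $(1,c)$ has a neighbor in $\theta$ to the north or east. The remainder of the path is a uniformly random path in $\xi$.

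For $i=1,2$, let $E_i$ be the set of paths in $\xi$ that meet the diagonal $\de(p_i)$ at the same point as the northwest boundary of $\xi$. Membership in $E_i$ is determined by $r_{p_i}$, so it suffices to show that the events $E_1$ and $E_2$ are not independent. Notice that the two boundary paths of $\xi$ meet only at their endpoints. If $\de(p_1)=\de(p_2)$, then $E_1=E_2$ contains exactly one of them, and we are done.

Otherwise we use the path switching argument familiar from \cite{GV}. A path in $E_1\ssm E_2$ and a path in $E_2\ssm E_1$ must meet between the two diagonals. Interchanging their parts after the first such meeting point defines an injective map
\[
(E_1\ssm E_2)\times(E_2\ssm E_1)\longrightarrow(E_1\cap E_2)\times(E_1\cup E_2)^c\,.
\]
The pair of boundary paths of $\xi$ belongs to the target but not to the image. The two sets therefore have different cardinalities, so $E_1$ and $E_2$ are not independent.
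\end{proof}

We will say that a correspondence is \emph{aligned} if it maps upper corners to upper corners and lower corners to lower corners, and if $\de(p)\leq\de(q)$ is equivalent to $\de(p')\leq\de(q')$ for all corners $p$ and $q$.

\begin{cor}\label{cor:aligned}
Any correspondence between $\theta$ and $\theta'$ becomes aligned after rotating and transposing $\theta'$ as needed.
\end{cor}

\begin{proof}
By (C2), the two sides are either preserved or interchanged, and rotation interchanges them. By (C3) and Lemma~\ref{lemma:markov}, the order of the diagonals is either preserved or reversed. Transposition reverses this order and preserves the sides.
\end{proof}

\section{Reconstruction of connected shapes}\label{sec:recon}

In this section we prove the following combinatorial statement.

\begin{thm}\label{thm:recon}
If there is a correspondence between the connected shapes $\theta$ and $\theta'$, then these shapes agree up to transposition and rotation.
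\end{thm}

We may assume that the correspondence is aligned. Data belonging to $\theta'$ will be marked with a prime. By (C2) and \eqref{eqn:arms} we have $\mu'=\mu$, with each upper corner mapped to itself, unless $\mu$ is a rectangle and $\mu'=\mu^T$. The same holds for $\nu$. Since $|\theta|=|\theta'|$ by (C1), we obtain
\begin{equation}\label{eqn:area}
kc=k'c'\,.
\end{equation}
It remains to determine the sides of the ambient rectangle, and the orientations of $\mu$ and $\nu$ when they are rectangles. The correspondence stays aligned if both shapes are transposed, or if both are rotated.

Let $p=(i,j)$ be an upper corner and $q=(e,f)$ a lower corner. For $0\leq r\leq d_p$ and $0\leq s\leq d_q$, the varieties $Z_p^r$ and $Z_q^s$ meet if and only if $R(i+r,j+r)$ is disjoint from the rotated copy of $R(e+s,f+s)$. Equivalently,
\begin{equation}\label{eqn:meet}
Z_p^r\cap Z_q^s\neq\emptyset\iff r+s\leq\max(k-i-e,\ c-j-f)\,.
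\end{equation}

We will also use that the Betti numbers of the Grassmannian $X_{R(a,b)}$ determine $\{a,b\}$. Indeed, they determine $ab$, and the Betti number in degree $2n$ equals the number of partitions of $n$ if and only if $n\leq\min(a,b)$. This proves Theorem~\ref{thm:recon} for shapes without corners. The other shapes are covered by the following three lemmas.

\subsection{Shapes with corners on one side}

\begin{lemma}\label{lemma:oneside}
Theorem~\ref{thm:recon} holds if exactly one of $\mu$ and $\nu$ is empty.
\end{lemma}

\begin{proof}
By rotating both shapes we may assume $\nu=\emptyset$. Each corner $p=(i,j)$ then satisfies $d_p=\min(k-i,c-j)$.

Assume that there are at least two corners, so that $\mu'=\mu$. If $k<k'$, then $c>c'$ by \eqref{eqn:area}, and $d_p=d_{p'}$ forces $k-i=c'-j$ for every corner. This is impossible, as the corners lie on distinct diagonals. By symmetry we obtain $k=k'$, hence $\theta=\theta'$.

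Now assume $\mu=R(i,j)$. After transposing $\theta'$ if necessary, we have $\mu'=\mu$. Set $A=k-i$ and $B=c-j$. Counting paths through the point $(i+r,j+r)$ gives
\[
w_\theta(r)=\binom{A+j}{A-r}\binom{B+i}{B-r}\,,\qquad\text{hence}\qquad
\frac{w_\theta(1)}{w_\theta(0)}=\frac{AB}{(i+1)(j+1)}\,.
\]
Since $d_p=\min(A,B)$, it follows from (C3) that $\{A',B'\}=\{A,B\}$. If $A'=A$, then $\theta'=\theta$. Otherwise we have $(A',B')=(B,A)$ with $A\neq B$, and \eqref{eqn:area} reduces to $(A-B)(j-i)=0$. In this case $i=j$ and $\theta'=\theta^T$.
\end{proof}

\begin{example}
The Schubert varieties $X_{(6,4)}$ and $X_{(4,3,3)}$ both have dimension $10$. In both cases the singular locus is isomorphic to $\Gr(2,5)$, and the singularity transversal to this locus is the cone over $\bP^1\times\bP^2$. The two varieties are thus locally isomorphic and have isomorphic singular loci. They are distinguished by their weights $(w_\theta(0),w_\theta(1))$, which are $(15,10)$ and $(20,10)$.
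\end{example}

\subsection{Shapes with at least three corners}

\begin{lemma}\label{lemma:many}
Theorem~\ref{thm:recon} holds if $\mu$ and $\nu$ are non-empty and are not both rectangles.
\end{lemma}

\begin{proof}
By rotating both shapes we may assume that $\nu$ has at least two maximal boxes, so that $\nu'=\nu$. Fix an upper corner $p=(i,j)$, and write $p'=(i',j')$ and $d=d_p=d_{p'}$. Set
\[
(x,y)=(k-i-d,\ c-j-d)\qquad\text{and}\qquad(x',y')=(k'-i'-d,\ c'-j'-d)\,.
\]
The point $(i+d,j+d)$ lies on the boundary path of $\la$, and similarly for $\theta'$. Both $(x,y)$ and $(x',y')$ therefore lie on the boundary path of $\nu$, extended along the two coordinate axes.

Call a lower corner $q=(e,f)$ \emph{blocked} if $Y_p\cap Z_q=\emptyset$. By \eqref{eqn:meet} this means that $x\leq e$ and $y\leq f$. We also have $\de(q)-\de(p)=(e-f)-(x-y)$. The set of blocked corners and the signs of these differences are the same for $\theta$ and $\theta'$.

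We claim that $x=x'$ or $y=y'$. Otherwise we may assume $x<x'$ and $y>y'$. By the equality of signs, no lower corner satisfies $x-y\leq e-f\leq x'-y'$. The two points thus lie between consecutive lower corners $q_1=(e_1,f_1)$ and $q_2=(e_2,f_2)$, with $e_1<e_2$. Here we allow one of the two corners to be absent, in which case we set $(e_1,f_1)=(0,\infty)$ or $(e_2,f_2)=(\infty,0)$. This part of the boundary consists of two segments that meet at $(e_1,f_2)$, so we must have
\[
x=e_1<x'<e_2\qquad\text{and}\qquad y'=f_2<y<f_1\,.
\]
If $q_1$ is present, it is blocked in $\theta$ but not in $\theta'$. If $q_2$ is present, it is blocked in $\theta'$ but not in $\theta$. This contradiction proves the claim.

By transposing both shapes we may assume $x=x'$. If $(i',j')=(i,j)$, then $\mu'=\mu$ and $k'=k$, hence $\theta'=\theta$. We may therefore assume that $\mu=R(i,j)$ and $\mu'=R(j,i)$ with $i\neq j$. This implies $k\neq k'$ and $c\neq c'$.

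The shape of $Y_p$ is the union of the set $S$ of boxes in the last $x$ rows of $\theta$ and the set $E$ of boxes in the last $y$ columns. Each of these sets is a translate of a partition. They lie on opposite sides of the diagonal $\de(p)$, so the non-empty ones are the connected components.

Suppose $x=0$. Then $\dim Y_p=ky-|\nu|$, so $ky=k'y'$ by (C4). By symmetry we may assume $k<k'$, hence $y>y'$. Let $q=(e,f)$ be any lower corner. Since $k-i=d$ and $f\leq y$, we have
\[
d_q=\min(k-e,\ y-f+d)\,,\qquad
\max\{s\mid Y_p\cap Z_q^s\neq\emptyset\}=\min(k-e,\ y-f)\,.
\]
The second number is the same for $\theta'$, which forces $k-e=y'-f$. But then $d_q=k-e<\min(k'-e,\,y'-f+d)=d_{q'}$, a contradiction.

We deduce that $x>0$, so $S$ and $S'$ are non-empty. They have different sizes, because $|S|=xc-(\nu_1+\dots+\nu_x)$ and $c\neq c'$. The matching in (C4) must therefore send $S$ to $E'$ and $E$ to $S'$. If a lower corner $q$ is not blocked, then $H_q$ lies in $S$ when $\de(q)<\de(p)$, and in $E$ when $\de(q)>\de(p)$. The same holds in $\theta'$, so such a corner would contradict (C4). All lower corners are thus blocked.

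Since $(x+1,y+1)\notin\nu$, each blocked corner $(e,f)$ satisfies $e=x$ or $f=y$. It follows that $\nu$ has exactly two maximal boxes, of the form $(x,f)$ and $(e,y)$ with $e>x$ and $f>y$. The same argument applies to $\theta'$, so $y'=y$. We obtain $k+c=k'+c'$, and \eqref{eqn:area} gives $(k',c')=(c,k)$. As $k'=j+d+x$ and $c=j+d+y$, this implies $x=y$. Finally, the identity
\[
x(c-f)=|S|=|E'|=y(k'-e)=x(c-e)
\]
shows that $e=f$. Hence $\nu=\nu^T$, and $\theta'=\theta^T$.
\end{proof}

\subsection{Shapes with one corner on each side}

\begin{lemma}\label{lemma:two}
Theorem~\ref{thm:recon} holds if $\mu$ and $\nu$ are non-empty rectangles.
\end{lemma}

\begin{proof}
Let $p=(i,j)$ and $q=(e,f)$ be the two corners. We have $\{i',j'\}=\{i,j\}$ and $\{e',f'\}=\{e,f\}$. Set
\[
A=k-i\,,\qquad B=k-e\,,\qquad g=c-j-f\,,\qquad t=\de(q)-\de(p)\,.
\]
These numbers satisfy
\begin{equation}\label{eqn:AB}
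A=e+g-t\qquad\text{and}\qquad B=i+g-t\,.
\end{equation}
By transposing both shapes we may assume $t\geq0$ and $t'\geq0$. The maximum in \eqref{eqn:meet} is then equal to $g$, and we have $d_p=\min(A,g)$ and $d_q=\min(B,g)$. Cutting a path at the two points \eqref{eqn:points} gives
\begin{equation}\label{eqn:weight}
w(r,s):=w_\theta(r,s)=\binom{A+j}{A-r}\binom{t}{g-r-s}\binom{B+f}{B-s}\,.
\end{equation}

\smallskip\noindent
\emph{Case 1: $A<g$ or $B<g$.} By rotating both shapes we may assume $A<g$. This is equivalent to $Y_p\cap Z_q\neq\emptyset$, so we also have $A'<g'$ and $A'=d_{p'}=d_p=A$. It follows from \eqref{eqn:AB} and \eqref{eqn:weight} that
\[
\frac{w(A,1)}{w(A,0)}=\frac{(g-A)B}{(e+1)(f+1)}\qquad\text{and}\qquad
\max\{s\mid w(A,s)\neq0\}=\min(g-A,B)\,.
\]
Therefore $\{g'-A,B'\}=\{g-A,B\}$. If $B<B'$, then $g'=A+B$ and $d_{q'}=\min(B',A+B)>B\geq d_q$, which is impossible. By symmetry we obtain $B'=B$ and $g'=g$.

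Set $n=k'-k=i'-i=e'-e$. If $n=0$, then $\theta'=\theta$. Assume $n\neq0$. Then both rectangles are transposed in $\theta'$, so $j=i+n$, $f=e+n$, and $c'=c-2n$. Equation \eqref{eqn:area} gives $c=2(k+n)$, hence $g=c-j-f=A+B$. It now follows from \eqref{eqn:AB} that $t=k$ and $t'=k'$. On the other hand, \eqref{eqn:weight} gives
\[
\frac{w(A-1,B-1)\,w(A,B)}{w(A-1,B)\,w(A,B-1)}=\frac{t-1}{2t}\,,
\]
so $t=t'$ by (C3). This contradicts $n\neq0$.

\smallskip\noindent
\emph{Case 2: $A\geq g$ and $B\geq g$.} The same inequalities hold for $\theta'$, and $g'=d_{p'}=d_p=g$. By \eqref{eqn:AB} we have $t\leq\min(i,e)$. The shapes of $Y_p$ and $Y_q$ are the disjoint unions
\[
R(e-t,\,j+g)\sqcup R(i+g-t,\,f)\qquad\text{and}\qquad R(i-t,\,f+g)\sqcup R(e+g-t,\,j)\,,
\]
where the first rectangle in each union may be empty.

We first show that $t'=t$. If one of these unions has two components, then its side lengths add up to $i+j+e+f+2g-2t$. This sum is preserved by (C4), so $t'=t$. Otherwise we have $i=e=t$ and $i'=e'=t'$. In this case $gf=\dim Y_p=\dim Y_{p'}=gf'$, so $f'=f$, $e'=e$, and again $t'=t$.

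Assume $t=0$. Then $k=i+e+g$ and $c=j+f+g$, so $k+c=k'+c'$, and \eqref{eqn:area} gives $\{k',c'\}=\{k,c\}$. After transposing $\theta'$ if necessary, we have $k'=k$, that is, $i'+e'=i+e$. If $i'=i$, then $\theta'=\theta$. Otherwise $i'=j$ and $e'=f$, and we obtain $\theta'=\theta^T$.

Assume $t>0$. By \eqref{eqn:AB} and \eqref{eqn:weight} we have
\[
\frac{w(0,g-1)}{w(0,g)}=\frac{t(f+g)}{i-t+1}\qquad\text{and}\qquad
\frac{w(g-1,0)}{w(g,0)}=\frac{t(j+g)}{e-t+1}\,.
\]
If $i'=i$, then the first ratio gives $f'=f$, hence $\theta'=\theta$. Otherwise we may assume by symmetry that $i'=j>i$. The first ratio then gives $f'>f$, so that $f'=e>f$ and $e'=f$. The equality of the two ratios for $\theta$ and $\theta'$ now reads
\[
(f+g)(j-t+1)=(e+g)(i-t+1)\,,\qquad (j+g)(f-t+1)=(i+g)(e-t+1)\,.
\]
By subtracting these equations we obtain $(g+t-1)(j-f)=(g+t-1)(i-e)$, hence $j-i=f-e$. This is impossible, since $j>i$ and $e>f$.
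\end{proof}

This completes the proof of Theorem~\ref{thm:recon}.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Proposition~\ref{prop:corr} and Theorem~\ref{thm:recon} show that (a) implies (c). Transposition preserves the partial order on boxes and rotation reverses it, so (c) implies (d). The implication from (d) to (b) is proved in \cite[\S4]{TX}, and (b) clearly implies (a).
\end{proof}

\begin{thebibliography}{KWY13}

\bibitem[AP26]{AP}
D.~Anderson and S.~Payne.
\emph{On Chow and Picard groups of Richardson varieties}.
arXiv:2610.15161.

\bibitem[BC12]{BC}
S.~Billey and I.~Coskun.
\emph{Singularities of generalized Richardson varieties}.
Comm. Algebra \textbf{40} (2012), 1466--1495.

\bibitem[BP99]{BP}
M.~Brion and P.~Polo.
\emph{Generic singularities of certain Schubert varieties}.
Math. Z. \textbf{231} (1999), 301--324.

\bibitem[Buc26]{Bu}
A.~S. Buch.
\emph{Cominuscule Richardson varieties}.
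arXiv:2610.18680.

\bibitem[BR12]{BR}
A.~S. Buch and V.~Ravikumar.
\emph{Pieri rules for the $K$-theory of cominuscule Grassmannians}.
J. Reine Angew. Math. \textbf{668} (2012), 109--132.

\bibitem[DMR07]{DMR}
M.~Develin, J.~L. Martin, and V.~Reiner.
\emph{Classification of Ding's Schubert varieties: finer rook equivalence}.
Canad. J. Math. \textbf{59} (2007), 36--62.

\bibitem[GV85]{GV}
I.~Gessel and G.~Viennot.
\emph{Binomial determinants, paths, and hook length formulae}.
Adv. Math. \textbf{58} (1985), 300--321.

\bibitem[GLL26]{GLL}
T.~Gonzales, T.~Le, and C.~Lowen.
\emph{A quasisymmetric analog of Grassmannian Schubert varieties}.
arXiv:2609.30257.

\bibitem[KWY13]{KWY}
A.~Knutson, A.~Woo, and A.~Yong.
\emph{Singularities of Richardson varieties}.
Math. Res. Lett. \textbf{20} (2013), 391--400.

\bibitem[LW90]{LW}
V.~Lakshmibai and J.~Weyman.
\emph{Multiplicities of points on a Schubert variety in a minuscule $G/P$}.
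Adv. Math. \textbf{84} (1990), 179--208.

\bibitem[RRW22]{RRW}
J.~Rajchgot, C.~Robichaux, and A.~Weigandt.
\emph{Castelnuovo--Mumford regularity of ladder determinantal varieties and patches of Grassmannian Schubert varieties}.
arXiv:2202.03995.

\bibitem[RS21]{RS}
E.~Richmond and W.~Slofstra.
\emph{The isomorphism problem for Schubert varieties}.
arXiv:2103.08114.

\bibitem[RTX23]{RTX}
E.~Richmond, M.~\c{T}arigradschi, and W.~Xu.
\emph{The isomorphism problem for cominuscule Schubert varieties}.
arXiv:2302.11642.

\bibitem[TX22]{TX}
M.~\c{T}arigradschi and W.~Xu.
\emph{The isomorphism problem for Grassmannian Schubert varieties}.
arXiv:2205.12814.

\end{thebibliography}

\end{document}
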